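\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Uniform localization within Hartree--Fock theory]{Uniform Localization in the Disordered Hubbard Model within Hartree--Fock Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the mean-field Hamiltonian of the disordered Hubbard model on $\Z^d$, with interaction $g$ and inverse temperature $\beta\in(0,\infty]$. At large disorder its eigenfunction correlators are shown to decay exponentially whenever $\beta g\le4$, with a disorder threshold, a rate and a prefactor that are independent of $g$ and $\beta$. This includes ground states with arbitrarily strong attraction, and no spectral gap is assumed. The range is optimal: the uniform statement fails on every curve $\beta g=\theta>4$. The proof uses only that the potential is a strongly monotone function of the disorder. In dimension one we also obtain localization at any disorder for weakly attractive ground states.
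\end{abstract}
\maketitle

\section{Introduction}
This note asks for which interactions and temperatures the disordered Hubbard model, treated in mean-field theory, localizes as robustly as the Anderson model. Matos and Schenker \cite{MS} proved exponential decay of its eigenfunction correlators at large disorder, for $\beta<\infty$ and $|g|$ below a small multiple of $1/\beta$. Theorem \ref{main} replaces these restrictions by the one-sided condition
\begin{equation}\label{range}
\beta g\le 4,
\end{equation}
which is understood to include every $g\le0$ at $\beta=\infty$. One disorder threshold serves the whole region. Theorem \ref{sharp} shows that the number $4$ cannot be increased. Theorem \ref{oned} extends the one-dimensional result of \cite{MS} to zero temperature when $g\le 0$.

\subsection{Discussion of the results and main obstacles}
When $\beta|g|$ is small, the self-consistent field is the fixed point of a contraction, and it depends smoothly and quasi-locally on the disorder. For strong attraction or at zero temperature the self-consistent equations can have many solutions, and the free energy minimizer can jump as the disorder varies. We have no locality estimate, and no bound on the conditional density of the potential. Thus the usual inputs of multiscale analysis and of the fractional moment method are both missing.

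What survives throughout \eqref{range} is an inequality for the full potential $U$:
\[
\langle U(\omega)-U(\omega'),\omega-\omega'\rangle\ge\tfrac\lambda2\|\omega-\omega'\|^2 .
\]
Theorem \ref{mono} states that this alone implies exponential localization for large $\lambda$. Its proof uses neither Green's functions nor an induction on scales.

We leave open whether minimizers with $\beta g>4$ are localized with constants that \emph{depend} on $g$ and $\beta$. We also do not prove uniqueness of the thermodynamic limit; our bounds hold for each limit point.

\subsection{Hartree--Fock theory}
For the Hubbard model without disorder we refer to \cite{BLS}. Localization within Hartree--Fock theory was first proved by Ducatez \cite{Duc}, for ground states with a gap at the Fermi level and an interaction small compared with that gap. Matos \cite{Mat} extended \cite{MS} to non-local interactions and to extreme energies, and found an explicit disorder threshold. That work also requires positive temperature, weak coupling and a density of full support. Our numerical constants are much cruder than those of \cite{Mat}.

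\subsection{Background on the methods}
Shifting the disorder in order to move eigenvalues goes back to Wegner \cite{Weg}. Lemmas \ref{det} and \ref{hess} together play the role of Minami's estimate \cite{Min} and of its many-level versions for independent potentials \cite{CGK}. Elgart and Klein \cite{EK} derived localization from level spacing by a multiscale analysis which relies on independence. The bookkeeping in Lemma \ref{tree} is borrowed from zero-dimensional persistent homology \cite{EH}. Concavity of the free energy in the disorder, and the use of joint limit laws, are familiar from Aizenman and Wehr \cite{AWe}.

\section{Definitions and Statement of the Main Results}
\subsection{Notation}
We write $|x|$ for the $\ell^1$ norm on $\Z^d$ and $\|\cdot\|$ for the Euclidean norm. The set $\Lambda\subset\Z^d$ is always finite. Functions are identified with multiplication operators, and $H^B$ is the restriction of $H$ to $\ell^2(B)$. Eigenvalues are counted with multiplicity. We put
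\[
F(E)=(1+e^{\beta(E-\kappa)})^{-1},\qquad s(t)=t\log t+(1-t)\log(1-t).
\]
For a probability density $\rho$ and $t\ge0$, let
\[
\rho_t(u)=\sup_{|v|\le t}\rho(u+v),\qquad m(t)=\int\rho_t(u)\,du-1 .
\]

\subsection{Definition of the operators}
We make two assumptions.
\begin{itemize}
\item[$(A_1)$] $H_0$ is bounded and self-adjoint on $\ell^2(\Z^d)$, and for some $\nu,K>0$
\[
\sup_x\sum_{y\ne x}|H_0(x,y)|e^{\nu|x-y|}\le K .
\]
\item[$(A_2)$] The variables $\omega(x)$ are independent with a common density $\rho$, and
\[
\sum_{r=0}^\infty(1+r)^{d-1}m(e^{-r})<\infty .
\]
\end{itemize}

\begin{Rem}
The hopping operators of \cite{MS} satisfy $(A_1)$. Every density of bounded variation has $m(t)=O(t)$ and so satisfies $(A_2)$. Examples are the Gaussian, Cauchy and uniform densities; the last is excluded in \cite{MS,Mat}. Applying conditions $(A_3)$ and $(A_4)$ of \cite{MS} on $|u|\le t^{-1/2}$ and $|u|>t^{-1/2}$ respectively gives $m(t)\le Ct^{1/2}+C\,\PP(2|\omega(0)|>t^{-1/2})$ for $t\le1$. Hence $(A_2)$ holds for every density admitted there with $\E\log^d(1+|\omega(0)|)<\infty$.
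\end{Rem}

Let $\lambda>0$, $g,\kappa\in\R$ and $\beta\in(0,\infty]$. For operators $0\le\Gamma_\up,\Gamma_\dn\le1$ on $\ell^2(\Lambda)$ with densities $n_\sigma(x)=\Gamma_\sigma(x,x)$, the free energy of \cite[Section 3]{MS} is
\begin{equation}\label{free}
\mathcal F_\omega(\Gamma_\up,\Gamma_\dn)=\sum_{\sigma=\up,\dn}\Tr\Big((H_0^\Lambda+\lambda\omega-\kappa)\Gamma_\sigma+\beta^{-1}s(\Gamma_\sigma)\Big)+g\langle n_\up,n_\dn\rangle .
\end{equation}
We call $g<0$ attractive. As observed in \cite{MS}, for this sign the exchange term does not affect the minimization, so that Hartree and Hartree--Fock theory agree. As there, pairing terms are not included.

Fix any Borel choice of a minimizer for each $\omega$; one exists by compactness and continuity. The mean-field operators are
\begin{equation}\label{ham}
H_\up=H_0^\Lambda+\lambda\omega+gn_\dn,\qquad H_\dn=H_0^\Lambda+\lambda\omega+gn_\up .
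\end{equation}
Minimizing over one spin at a time gives the self-consistent equations
\begin{equation}\label{sc}
\Gamma_\sigma=F(H_\sigma)\ \ (\beta<\infty),\qquad
1_{(-\infty,\kappa)}(H_\sigma)\le\Gamma_\sigma\le1_{(-\infty,\kappa]}(H_\sigma)\ \ (\beta=\infty).
\end{equation}

\subsection{Main Theorems}
The eigenfunction correlator is
\[
Q^\Lambda(x,y)=\sum_\sigma\sup_{|\varphi|\le1}|\varphi(H_\sigma)(x,y)|,
\]
where $\varphi$ ranges over Borel functions on the whole real line.

\begin{thm}\label{main}
Assume $(A_1)$ and $(A_2)$. There are constants $\lambda_0=\lambda_0(d,\nu,\rho)$ and $C=C(d,\nu)$ such that, if $\lambda\ge\lambda_0K$, then
\begin{equation}\label{decay}
\E\,Q^\Lambda(x,y)\le Ce^{-\nu|x-y|/512}
\end{equation}
for all $\Lambda$, all $x,y\in\Lambda$, all $\kappa\in\R$, and all $g\in\R$ and $\beta\in(0,\infty]$ with $\beta g\le4$.
\end{thm}

\begin{Rem}
The constants $\lambda_0$ and $C$ are non-increasing in $\nu$. For $H_0=-\Delta$ we can take $K=2de^\nu$ with any $\nu$. The decay rate is then at least a multiple of $\log\lambda$ for large $\lambda$, uniformly in \eqref{range}.
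\end{Rem}

\begin{thm}\label{sharp}
Let $H_0(x,y)$ equal $-1$ if $|x-y|=1$, $-\frac12$ if $x-y=\pm2e_1$, and $0$ otherwise. For each $\theta>4$ there is $\kappa_\theta\in\R$ with the following property. Put $\beta=\theta/g$, $\kappa=g\kappa_\theta$ and $\Lambda=\{0,\dots,4M\}^d$. Then for every $M\ge1$, every $\lambda>0$ and every $\omega$,
\[
\liminf_{g\to+\infty}Q^\Lambda(0,4Me_1)\ge\frac1{M+1}.
\]
\end{thm}

By Fatou's lemma, no value of $\lambda$ gives an exponential bound that is uniform on the curve $\beta g=\theta$ for this hopping. So Theorem \ref{main} becomes false if $4$ is replaced by any larger number, whatever the rate.

\begin{thm}\label{oned}
Let $d=1$ and $H_0=-\Delta$. Assume that the $\omega(x)$ are independent with density $\rho$, that $m(t)\to0$ as $t\to0$, and that $\E\log(1+|\omega(0)|)<\infty$. For every $\lambda>0$ there are $g_1,C,\mu>0$, depending only on $\lambda$ and $\rho$, such that
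\[
\E\,Q^\Lambda(x,y)\le Ce^{-\mu|x-y|}
\]
for all intervals $\Lambda$, all $\kappa$, and all $g$ and $\beta\in(0,\infty]$ with $|g|\le g_1$ and $\beta g\le g_1$.
\end{thm}

Extend $\Gamma_\sigma$ by zero outside $\Lambda$. The laws of $(\omega,\Gamma_\up,\Gamma_\dn)$ are tight for entrywise convergence. An \emph{infinite-volume state} is a limit point of these laws along cubes increasing to $\Z^d$.

\begin{cor}\label{inf}
In every infinite-volume state, the operators \eqref{ham} on $\ell^2(\Z^d)$ satisfy \eqref{sc} almost surely. Under the hypotheses of Theorem \ref{main} or Theorem \ref{oned} they obey the corresponding correlator bound, and almost surely have pure point spectrum.
\end{cor}

In the weak coupling regime of \cite{MS} one has $\beta|g|<4$, and the solution of \eqref{sc} on $\Z^d$ is shown there to be unique. In that regime Corollary \ref{inf} therefore concerns exactly the operator studied in \cite{MS}.

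\section{Outline of the Proof of Theorem \ref{main}}
A locally bounded Borel map $U:\R^\Lambda\to\R^\Lambda$ is called \emph{$\lambda$-monotone} if
\[
\langle U(\omega)-U(\omega'),\omega-\omega'\rangle\ge\lambda\|\omega-\omega'\|^2\qquad\text{for all }\omega,\omega'.
\]
Such a map need not be continuous. The Hubbard model enters only through the next lemma.

\begin{lem}\label{eff}
Assume \eqref{range}. Put $a=\beta g/4$ if $g>0$, and $a=0$ otherwise. Then $H_\up=H_\dn=H_0^\Lambda+U(\omega)$, where $U$ is $\frac\lambda{1+a}$-monotone and $\|U(\omega)-\lambda\omega\|_\infty\le|g|$.
\end{lem}

Since $a\le1$, Theorem \ref{main} follows, with $\lambda_0=2\lambda_*$, from the following general result.

\begin{thm}\label{mono}
Assume $(A_1)$ and $(A_2)$. There is $\lambda_*=\lambda_*(d,\nu,\rho)$ such that the following holds whenever $U$ is $\lambda$-monotone with $\lambda\ge\lambda_*K$. There are random variables $L_z\ge0$, $z\in\Lambda$, with $\PP(L_z\ge L)\le e^{-\nu L/64}$ for $L\ge0$, such that every eigenvector $\psi$ of $H=H_0^\Lambda+U(\omega)$ whose modulus is maximal at $z$ satisfies
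\begin{equation}\label{sule}
|\psi(x)|\le|\psi(z)|\,e^{-\nu(|x-z|-L_z)/2},\qquad x\in\Lambda .
\end{equation}
Moreover, $\E\sup_{|\varphi|\le1}|\varphi(H)(x,y)|\le C(d,\nu)e^{-\nu|x-y|/512}$.
\end{thm}

The proof has three ingredients. First, a convex function of the potential with a small gradient is unlikely to have a large Hessian.

\begin{lem}\label{det}
Let $U$ be $\lambda$-monotone. Let $h\in C^2(\R^\Lambda)$ be convex, with $\sup|\partial_xh|\le\tau_x$ for each $x\in\Lambda$. Then
\[
\E\det\big(1+\lambda(\Hess h)(U(\omega))\big)\le\prod_{x\in\Lambda}(1+m(\tau_x)).
\]
\end{lem}

Second, a single convex function detects clusters of eigenvalues at all energies at once.

\begin{lem}\label{hess}
For nonempty $B\subset\Lambda$ and $\varepsilon>0$ there is a smooth convex function $h_{B,\varepsilon}$ on $\R^\Lambda$, with $|\partial_xh_{B,\varepsilon}|\le1_B(x)$, which has the following property. If $(H_0+V)^B$ has at least $n$ eigenvalues in an interval of length $2\varepsilon$, then $\Hess h_{B,\varepsilon}(V)$ has at least $(n-1)/2$ eigenvalues greater than or equal to $(n/|B|)^5/(700\varepsilon)$.
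\end{lem}

Third, a slowly decaying eigenvector forces many such clusters. By a \emph{tree} $A$ we mean a tree with vertices in $\Lambda$, whose edges $\{p,q\}$ need not join neighbors. Its length is $\ell(A)=\sum_{\{p,q\}}|p-q|$. We also write $A$ for its vertex set, and put
\[
B_w=\{x\in\Lambda:\dist(x,A)\le2w/\nu\},\qquad w=0,1,2,\dots
\]

\begin{lem}\label{tree}
Let $H=H_0^\Lambda+V$ with $V$ real, and let $H\psi=E\psi$ with $\psi\neq0$ and $|\psi|$ maximal at $z$. There is a tree $A\ni z$, with $k\ge0$ edges and length $\ell$, and there are integers $N_1,N_2,\ldots\ge0$ with $N_w=0$ for $w>\nu\ell$, such that:
\begin{itemize}
\item[(i)] $|\psi(x)|\le|\psi(z)|e^{-\nu(|x-z|-\ell)/2}$ for all $x\in\Lambda$;
\item[(ii)] all $k+1$ eigenvalues of $H^A$ are within $2K$ of $E$;
\item[(iii)] $\sum_{w\ge1}N_w\ge\nu\ell/4-k$;
\item[(iv)] for $w\ge1$, at least $1+N_w/2$ eigenvalues of $H^{B_w}$ are within $4K|B_w|e^{-w}/(N_w+1)$ of $E$.
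\end{itemize}
\end{lem}

Together these lemmas show that a given tree occurs with probability at most $(CK/\lambda)^{k/4}e^{-\nu\ell/32}$, and this can be summed over trees.

The four lemmas are proved in Sections \ref{s:eff}--\ref{s:tree}. Section \ref{s:mono} contains the proofs of Theorem \ref{mono} and Corollary \ref{inf}. Theorems \ref{sharp} and \ref{oned} are proved in Sections \ref{s:sharp} and \ref{s:oned}.

\section{Monotonicity of the effective potential}\label{s:eff}
We prove Lemma \ref{eff}. The bound on $U-\lambda\omega$ follows from $0\le n_\sigma\le1$, and the case $g=0$ is trivial.

Let $g<0$. The identity
\[
\mathcal F_\omega(\Gamma_\up,\Gamma_\dn)=\tfrac12\mathcal F_\omega(\Gamma_\up,\Gamma_\up)+\tfrac12\mathcal F_\omega(\Gamma_\dn,\Gamma_\dn)+\tfrac{|g|}2\|n_\up-n_\dn\|^2
\]
shows that a minimizer has $n_\up=n_\dn=:n(\omega)$. Use the minimizer at $\omega'$ as a trial state at $\omega$, and vice versa. Adding the two inequalities gives $\langle n(\omega)-n(\omega'),\omega-\omega'\rangle\le0$. Hence $U=\lambda\omega+gn$ is $\lambda$-monotone.

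Let $g>0$, so that $\beta<\infty$ and $0<a\le1$. If $H,H'$ are Hermitian matrices with orthonormal eigenpairs $(E_i,\psi_i)$ and $(E_j',\psi_j')$, then for any function $f$
\[
\|f(H)-f(H')\|_{\rm HS}^2=\sum_{i,j}|f(E_i)-f(E'_j)|^2|\langle\psi_i,\psi'_j\rangle|^2 .
\]
Also $|F(E)-F(E')|<\frac\beta4|E-E'|$ for $E\neq E'$. Suppose that $H-H'=u$ is diagonal, and let $Y$ be the diagonal of $-g(F(H)-F(H'))$. It follows that $\|Y\|\le a\|u\|$, with strict inequality unless $u=0$.

For $(H,H')=(H_\up,H_\dn)$, equations \eqref{ham} and \eqref{sc} say that $u=Y$. Thus $u=0$.

Now let $H,H'$ be the mean-field operators at $\omega,\omega'$. Then $u=U(\omega)-U(\omega')$ and $u+Y=\lambda(\omega-\omega')$. The required monotonicity follows from
\[
(1+a)\langle u,u+Y\rangle-\|u+Y\|^2=a\|u\|^2-(1-a)\langle u,Y\rangle-\|Y\|^2\ge0 .\qed
\]

\section{Proof of Lemmas \ref{det} and \ref{hess}}
\subsection{The determinant bound}
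Suppose first that $U$ is smooth, and let
\[
\Phi(\omega)=\omega+(\nabla h)(U(\omega)).
\]
This map is injective. Indeed, convexity of $h$ gives
\[
\langle\Phi(\omega)-\Phi(\omega'),U(\omega)-U(\omega')\rangle\ge\langle\omega-\omega',U(\omega)-U(\omega')\rangle\ge\lambda\|\omega-\omega'\|^2 .
\]
Put $M=(\Hess h)(U(\omega))\ge0$. Then $\det D\Phi=\det(1+M^{1/2}DU\,M^{1/2})$. The symmetric part of $DU$ is at least $\lambda$. So the last matrix equals $S+N$, with $S\ge1+\lambda M$ symmetric and $N$ real antisymmetric. Since $\det(1+S^{-1/2}NS^{-1/2})\ge1$, we get
\[
\det D\Phi\ge\det S\ge\det(1+\lambda M).
\]
Moreover $\rho(\omega(x))\le\rho_{\tau_x}(\Phi_x(\omega))$. Changing variables,
\[
\E\det(1+\lambda M)\le\int\prod_x\rho_{\tau_x}(\Phi_x(\omega))\,\det D\Phi(\omega)\,d\omega\le\prod_x\int\rho_{\tau_x}.
\]
For general $U$, convolve with a smooth, nonnegative, compactly supported approximate identity. The resulting maps are smooth and $\lambda$-monotone, and they converge to $U$ almost everywhere. Fatou's lemma completes the proof of Lemma \ref{det}. \qed

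\subsection{A convex function of the level spacings}
Let $f(t)=\sqrt{t^2+\varepsilon^2}$. Then $|f'|\le1$, $f''>0$, and $f''\ge1/(12\varepsilon)$ on $[-2\varepsilon,2\varepsilon]$. Let $(E_i,\psi_i)$ be orthonormal eigenpairs of $H=(H_0+V)^B$. For an operator $X$ on $\ell^2(B)$ write $\widehat X=X\otimes1-1\otimes X$. Define
\[
h_{B,\varepsilon}(V)=\frac1{2|B|}\Tr f(\widehat H)=\frac1{2|B|}\sum_{i,j}f(E_i-E_j).
\]
This is a smooth function of the restriction of $V$ to $B$. For $x\in B$ we have $\|\partial_x\widehat H\|_1\le2|B|$, so $|\partial_xh_{B,\varepsilon}|\le1$.

Let $b\in\R^B$. Write $\widehat b$ in the eigenbasis $\psi_i\otimes\psi_j$ of $\widehat H$, whose eigenvalues are $e_\alpha=E_i-E_j$ for $\alpha=(i,j)$. The Daleckii--Krein formula \cite[Chapter V]{Bh} gives
\[
\langle b,\Hess h_{B,\varepsilon}\,b\rangle=\frac1{2|B|}\sum_{\alpha,\alpha'}\frac{f'(e_\alpha)-f'(e_{\alpha'})}{e_\alpha-e_{\alpha'}}\,|\widehat b_{\alpha\alpha'}|^2,
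\]
where the quotient means $f''$ at coinciding points. Every term is nonnegative, so $h_{B,\varepsilon}$ is convex.

Let $P$ project onto $n$ of the $\psi_i$ whose eigenvalues lie in an interval of length $2\varepsilon$. Keeping only the indices built from these vectors yields
\begin{equation}\label{form}
\langle b,\Hess h_{B,\varepsilon}\,b\rangle\ge\frac{\|(P\otimes P)\widehat b(P\otimes P)\|_{\rm HS}^2}{24|B|\varepsilon}
=\frac{n\Tr(PbPb)-(\Tr Pb)^2}{12|B|\varepsilon}.
\end{equation}
The principal $n\times n$ minors of $P$ sum to $1$. So some $T\subset B$ with $|T|=n$ has
\[
\det(P|_T)\ge\binom{|B|}n^{-1}\ge r^n,\qquad r=\frac n{e|B|}.
\]
Let $W(x,y)=|P(x,y)|^2$ for $x,y\in T$. This is the entrywise product of $P|_T$ and its complex conjugate, and its row sums are at most $1$. Hence $0\le W\le1$. Oppenheim's inequality, $\det(X\circ Y)\ge\det X\det Y$ for $X,Y\ge0$ \cite[Section 7.8]{HJ}, gives $\det W\ge r^{2n}$. Consequently fewer than $n/2$ eigenvalues of $W$ are below $r^4$.

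There is therefore a subspace of $\R^T$, of dimension at least $(n+1)/2$, on which
\[
\Tr(PbPb)=\langle b,Wb\rangle\ge r^4\|b\|^2 .
\]
Imposing $\Tr Pb=0$ costs at most one dimension. On the remaining subspace, \eqref{form} is at least $(n/|B|)^5\|b\|^2/(12e^4\varepsilon)$. Since $12e^4<700$, Lemma \ref{hess} follows from the min-max principle. \qed

\section{Proof of Lemma \ref{tree}}\label{s:tree}
\subsection{Peaks}
Let $\phi=\log|\psi|\in[-\infty,\infty)$. Call $p\in\Lambda$ a \emph{peak} if $\phi(y)\le\phi(p)+\nu|y-p|$ for all $y\in\Lambda$. The site $z$ is a peak. For any $x$, a maximizer of $y\mapsto\phi(y)-\nu|x-y|$ is a peak, by the triangle inequality. Thus
\begin{equation}\label{env}
\phi(x)\le\max_{q\text{ peak}}c_q(x),\qquad c_q(x):=\phi(q)-\nu|x-q| .
\end{equation}
At a peak, the eigenvalue equation and $(A_1)$ give $|H(p,p)-E|\le K$. The off-diagonal part of $H$ has norm at most $K$. So (ii) holds for any set $A$ of peaks.

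Give each pair of distinct peaks the weight
\[
S(p,q)=\tfrac12\big(\phi(p)+\phi(q)-\nu|p-q|\big).
\]
The definition of a peak and the triangle inequality give, for all $x$,
\begin{equation}\label{saddle}
\tfrac12\big(c_p(x)+c_q(x)\big)\le S(p,q)\le\min\{\phi(p),\phi(q)\}.
\end{equation}
Let $\mathcal T$ be a spanning tree of maximal total weight on the set of all peaks, rooted at $z$. Every edge of the $\mathcal T$-path from $p$ to $q$ has weight at least $S(p,q)$, since otherwise it could be exchanged for $\{p,q\}$. We call this the \emph{exchange property}.

\subsection{Choice of the tree}
For a peak $p\ne z$ with parent $p'$, put
\[
u(p)=\phi(p)-S(p,p')=\tfrac12\big(\phi(p)-\phi(p')+\nu|p-p'|\big)\in[0,\nu|p-p'|].
\]
Let $A$ be maximal under inclusion among the subtrees of $\mathcal T$ that contain $z$ and satisfy
\begin{equation}\label{rich}
\sum_{p\in A\setminus\{z\}}u(p)\ge\frac\nu4\,\ell(A).
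\end{equation}
The tree $\{z\}$ qualifies, so $A$ exists.

For a peak $q$, let $\hat q$ be the first vertex of $A$ on the $\mathcal T$-path from $q$ to $z$. If $q\notin A$, adding the path from $\hat q$ to $q$ violates \eqref{rich}. If that path has length $\ell'$, summing $u$ along it shows that $\frac12(\phi(q)-\phi(\hat q)+\nu\ell')<\nu\ell'/4$. Hence $\phi(q)\le\phi(\hat q)-\frac\nu2|q-\hat q|$, which is also true for $q\in A$. Therefore
\begin{equation}\label{cone}
c_q(x)\le\phi(\hat q)-\tfrac\nu2|x-\hat q|\qquad\text{for all peaks $q$ and all $x$.}
\end{equation}
Since $\phi(\hat q)\le\phi(z)$ and $|\hat q-z|\le\ell$, part (i) follows from \eqref{env} and \eqref{cone}.

\subsection{Prominences}
Order the vertices of $A$ by non-increasing $\phi$, starting with $z$. For $p\in A\setminus\{z\}$, let $b(p)$ be the maximum, over earlier vertices $q\in A$, of the least weight on the path from $p$ to $q$. The \emph{prominence} of $p$ is $\pi(p)=\phi(p)-b(p)\ge0$.

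For $t<\phi(z)$, consider the forest formed by the vertices of $A$ with $\phi>t$ and the edges of $A$ with weight greater than $t$. Count its components not containing $z$ in two ways: by their earliest vertices, and by their vertices nearest to the root. This gives
\[
\#\{p\ne z:b(p)\le t<\phi(p)\}=\#\{p\ne z:S(p,p')\le t<\phi(p)\}.
\]
Integrating over $t$ we find $\sum\pi(p)=\sum u(p)\in[\nu\ell/4,\nu\ell]$. Define
\[
N_w=\#\{p\in A\setminus\{z\}:\pi(p)\ge w\}.
\]
Then $N_w=0$ for $w>\nu\ell$, and $\sum_{w\ge1}N_w=\sum\lfloor\pi(p)\rfloor\ge\nu\ell/4-k$. This is (iii).

\subsection{Quasimodes}
Fix $w\ge1$. Let $\mathcal P$ consist of $z$ and the $N_w$ vertices of prominence at least $w$. For $p\in\mathcal P$ put $t_p=\phi(p)-w$. Let $\mathcal C_p\ni p$ be the set of peaks joined to $p$ in $\mathcal T$ by edges of weight greater than $t_p$. By the definition of prominence, $\mathcal C_p$ contains no vertex of $A$ earlier than $p$. Define
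\[
D_p=\{x\in\Lambda:c_q(x)>t_p\text{ for some }q\in\mathcal C_p\}\ni p .
\]
By \eqref{saddle} and the exchange property,
\begin{equation}\label{closed}
\text{if $x\in D_p$, and $q$ is a peak with $c_q(x)>t_p$, then $q\in\mathcal C_p$.}
\end{equation}
We need three facts about these sets.

\emph{They lie in $B_w$.} If $q\in\mathcal C_p$, then $\hat q$ lies on the path from $q$ to $p$. So $\hat q\in\mathcal C_p\cap A$, and $\phi(\hat q)\le\phi(p)$. By \eqref{cone}, the inequality $c_q(x)>t_p$ forces $|x-\hat q|<2w/\nu$.

\emph{They are disjoint.} Suppose that $\tilde p\in\mathcal P$ is earlier than $p$, so $t_{\tilde p}\ge t_p$, and that $x\in D_p\cap D_{\tilde p}$. By \eqref{closed}, some $q\in\mathcal C_{\tilde p}$ belongs to $\mathcal C_p$. The path from $q$ to $\tilde p$ has weights greater than $t_p$. Hence $\tilde p\in\mathcal C_p$, which is impossible.

\emph{The eigenvector is small at their boundaries.} Let $x\in D_p$ and $y\in\Lambda\setminus D_p$. If $q\in\mathcal C_p$, then $c_q(y)\le t_p$. For any other peak $q$ we have $c_q(x)\le t_p$ by \eqref{closed}. Each $c_q$ is $\nu$-Lipschitz, so \eqref{env} gives
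\begin{equation}\label{bdry}
\max\{|\psi(x)|,|\psi(y)|\}\le e^{t_p+\nu|x-y|}.
\end{equation}

Now $(H-E)1_{D_p}\psi=[H,1_{D_p}]\psi$. Bounding the $\ell^2$ norm by the $\ell^1$ norm and using \eqref{bdry},
\[
\|(H-E)1_{D_p}\psi\|\le\sum_{x\in D_p,\ y\in\Lambda\setminus D_p}|H_0(x,y)|\big(|\psi(x)|+|\psi(y)|\big)\le2K|D_p|e^{-w}|\psi(p)| .
\]
The vectors $\psi_p=1_{D_p}\psi/\|1_{D_p}\psi\|$ are orthonormal and supported in $B_w$. Since $\|1_{D_p}\psi\|\ge|\psi(p)|$,
\[
\sum_{p\in\mathcal P}\langle\psi_p,|H^{B_w}-E|\,\psi_p\rangle\le\sum_{p\in\mathcal P}\|(H-E)\psi_p\|\le2K|B_w|e^{-w}.
\]
By Ky Fan's principle, the same bound holds for the sum of the $N_w+1$ lowest eigenvalues of $|H^{B_w}-E|$. More than half of them are therefore at most $4K|B_w|e^{-w}/(N_w+1)$. An integer exceeding $(N_w+1)/2$ is at least $1+N_w/2$, and (iv) follows. \qed

\section{Localization for monotone potentials}\label{s:mono}
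\subsection{Proof of Theorem \ref{mono}}
Let $\delta=1/26$ and
\[
C_1=\sup_{w\ge0}(1+4w/\nu)^de^{-\delta w},\qquad
C_2=\sum_{y\in\Z^d}m(e^{-\delta\nu|y|/2}),\qquad
C_3=\sum_{y\in\Z^d}e^{-\nu|y|/64}.
\]
The sum $C_2$ is finite by $(A_2)$, since $m$ is non-decreasing. Put $R=\lambda/(10^7C_1^6K)$. We define $\lambda_*$ so that the condition $\lambda\ge\lambda_*K$ reads
\begin{equation}\label{large}
R^{1/4}\ge8C_3e^{2C_2+7}.
\end{equation}

To each tree $A$ with $k\ge1$ edges and length $\ell$ we attach the deterministic convex function
\[
h_A=\sum_{0\le w\le\nu\ell}(1-e^{-\delta})e^{-\delta w}\,h_{B_w,\varepsilon_w},\qquad\varepsilon_w=4KC_1e^{-(1-2\delta)w},
\]
and the random variable
\[
Z_A=\det\big(1+\lambda(\Hess h_A)(U(\omega))\big).
\]
Only terms with $w\ge\nu\dist(x,A)/2$ depend on the potential at $x$. So $|\partial_xh_A|\le e^{-\delta\nu\dist(x,A)/2}$, and Lemma \ref{det} gives
\begin{equation}\label{upper}
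\E Z_A\le e^{(k+1)C_2}\le e^{2kC_2}.
\end{equation}

We claim that if Lemma \ref{tree} produces $A$ for some eigenvector of $H$, then
\begin{equation}\label{lower}
\log Z_A\ge\frac k4\log R+\frac{\nu\ell}{32}-7k .
\end{equation}
Call $w\ge1$ \emph{heavy} if $N_w\ge(k+1)e^{-\delta w}$. The other indices contribute at most $(k+1)/\delta\le52k$ to $\sum N_w$. By (iii),
\begin{equation}\label{heavy}
\sum_{w\text{ heavy}}N_w\ge\nu\ell/4-53k .
\end{equation}
Let $w$ be heavy; in particular $w\le\nu\ell$. We have $|B_w|\le C_1(k+1)e^{\delta w}\le C_1e^{2\delta w}N_w$. By (iv), the number $n$ of eigenvalues of $H^{B_w}$ within $\varepsilon_w$ of $E$ satisfies
\[
\frac{n-1}2\ge\frac{N_w}4,\qquad\frac n{|B_w|}\ge\frac{e^{-2\delta w}}{2C_1}.
\]
All terms of $h_A$ are convex. So Lemma \ref{hess} shows that $\lambda\Hess h_A$ has at least $N_w/4$ eigenvalues greater than or equal to
\[
\lambda\cdot\frac{e^{-\delta w}}{27}\cdot\frac{e^{-10\delta w}}{32C_1^5}\cdot\frac{e^{(1-2\delta)w}}{2800KC_1}\ge Re^{w/2}.
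\]
In the same way, (ii) and the term $w=0$ give at least $k/4$ eigenvalues greater than or equal to $R$.

Since $R\ge1$, every $\xi\ge0$ satisfies
\[
\log(1+\xi)\ge1_{\{\xi\ge R\}}\log R+\frac12\sum_{w\ge1}1_{\{\xi\ge Re^{w/2}\}} .
\]
Summing over the eigenvalues $\xi$ of $\lambda\Hess h_A$ gives $\log Z_A\ge\frac k4\log R+\frac18\sum_{w\text{ heavy}}N_w$. With \eqref{heavy}, this proves \eqref{lower}.

Let $L_z$ be the largest length of a tree $A\ni z$ with $k\ge1$ for which \eqref{lower} holds, and let $L_z=0$ if there is none. Then \eqref{sule} follows from (i). A tree rooted at $z$ is determined by one of at most $4^k$ plane rooted trees together with $k$ displacement vectors. By Markov's inequality, \eqref{upper} and \eqref{large}, for $L>0$
\[
\PP(L_z\ge L)\le\sum_{A\ni z,\ \ell(A)\ge L}\big(e^{2C_2+7}R^{-1/4}\big)^ke^{-\nu\ell(A)/32}
\le e^{-\nu L/64}\sum_{k\ge1}2^{-k}=e^{-\nu L/64}.
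\]

It remains to bound the correlator. Take an orthonormal eigenbasis, and assign to each of its vectors a site $z(\psi)$ where $|\psi|$ is maximal. Put $Y_z(x)=\min\{1,e^{-\nu(|x-z|-L_z)/2}\}$. Distinguishing whether $L_z\ge|x-z|/2$, we get $\E Y_z(x)\le2e^{-\nu|x-z|/128}$. By \eqref{sule} and the Cauchy--Schwarz inequality,
\[
\sum_{\psi:\,z(\psi)=z}|\psi(x)\psi(y)|\le Y_z(x)\sum_\psi|\psi(z)\psi(y)|\le Y_z(x).
\]
The same sum is also at most $Y_z(y)$. Every $z$ is at distance at least $|x-y|/2$ from $x$ or from $y$. Hence
\[
\E\sup_{|\varphi|\le1}|\varphi(H)(x,y)|\le4\sum_{|z|\ge|x-y|/2}e^{-\nu|z|/128}\le4e^{-\nu|x-y|/512}\sum_{z\in\Z^d}e^{-\nu|z|/256}.
\]
This proves Theorem \ref{mono}, and with it Theorem \ref{main}. \qed

\subsection{Proof of Corollary \ref{inf}}
By Skorokhod's representation we may assume that $(\omega,\Gamma_\up,\Gamma_\dn)$ converges entrywise almost surely. The finite-volume operators, extended by zero, then converge to $H_\sigma$ on finitely supported vectors, which form a core. So $\varphi(H_\sigma)$ is the strong limit of its finite-volume versions for every bounded continuous $\varphi$.

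This gives \eqref{sc} for $\beta<\infty$. For $\beta=\infty$, pass to the limit in $\varphi_-(H_\sigma)\le\Gamma_\sigma\le\varphi_+(H_\sigma)$, for bounded continuous $\varphi_-\le1_{(-\infty,\kappa)}$ and $\varphi_+\ge1_{(-\infty,\kappa]}$. Then let $\varphi_\pm$ tend to these indicators.

The suprema defining $Q$ are total variations of spectral measures, so they may be restricted to continuous $\varphi$. Thus $Q\le\liminf Q^\Lambda$, and Fatou's lemma gives the correlator bound. Pure point spectrum follows from the RAGE theorem \cite[Chapter 7]{AW}. \qed

\section{Optimality of the range: proof of Theorem \ref{sharp}}\label{s:sharp}
We tune the chemical potential so that one spin species screens the disorder completely for the other on a sublattice.

\subsection{A single site}
Let $p>1/2$ solve $\theta p(1-p)=1$. The function $v(t)=s'(t)/\theta-t$ decreases strictly on $[1-p,p]$ and tends to $-\infty$ at $0$. So there is $q\in(0,1-p)$ with $v(q)=v(p)$. Put
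\[
b=\theta q(1-q)<1,\qquad\kappa_\theta=v(p)+p+q,
\]
and on $[0,1]^2$ define
\[
e(t,t')=tt'-\kappa_\theta(t+t')+\theta^{-1}\big(s(t)+s(t')\big).
\]
We claim that its minimizers are exactly $(p,q)$ and $(q,p)$.

Minimizers are interior points, because $s'$ diverges at $0$ and $1$. The critical point equations are $t=f(t')$ and $t'=f(t)$, where $f(t)=(1+e^{\theta(t-\kappa_\theta)})^{-1}$. They are solved by $(p,q)$, by $(q,p)$, and by $(p_0,p_0)$, where $p_0\in(q,p)$ is the fixed point of $f$.

The Schwarzian derivative of $f$ is $-\theta^2/2$. Hence $G=f\circ f$ has negative Schwarzian derivative, which means that $(G')^{-1/2}$ is strictly convex. So $G'=1$ at no more than two points. By Rolle's theorem, $q,p_0,p$ are the only fixed points of $G$, and $G'=1$ once on each side of $p_0$. Strict convexity then gives $G'(p_0)>1$. The Hessian determinant of $e$ at $(p_0,p_0)$ is $1/G'(p_0)-1<0$, and the claim follows. Note that
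\begin{equation}\label{block}
\Hess e(p,q)=\begin{pmatrix}1&1\\1&1/b\end{pmatrix}>0 .
\end{equation}

\subsection{The minimizers for large $g$}
With $\varepsilon=1/g$ we have
\[
\varepsilon\mathcal F_\omega=\mathcal F_0+\varepsilon\sum_\sigma\Tr(H_0^\Lambda+\lambda\omega)\Gamma_\sigma ,
\]
where $\mathcal F_0$ depends on neither $g$ nor $\omega$. By strict convexity, $\Tr s(\Gamma)\ge\sum_xs(\Gamma(x,x))$, with equality only for diagonal $\Gamma$. So the minimizers of $\mathcal F_0$ are the $2^{|\Lambda|}$ diagonal pairs with densities $\{p,q\}$ at each site. Label them by the spin $\tau(x)$ that has density $q$ at $x$.

At each of these points the Hessian of $\mathcal F_0$ is block diagonal and positive definite. Each site contributes the block \eqref{block}. For each spin and each pair $\{x,y\}$, the entry $\gamma=\Gamma_\sigma(x,y)$ contributes a quadratic term $c|\gamma|^2$, where $c$ is the difference quotient of $s'/\theta$ at $n_\sigma(x),n_\sigma(y)$. It equals $1$ for the densities $(p,p)$ and $1/b$ for $(q,q)$. It equals $1$ for $(p,q)$, because $v(p)=v(q)$.

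By compactness and the implicit function theorem, for small $\varepsilon$ every minimizer of $\mathcal F_\omega$ lies on one of the $2^{|\Lambda|}$ smooth branches of critical points issuing from these points. At second order, each entry $\gamma$ lowers the value by $\varepsilon^2|H_0(x,y)|^2/c$. The single-site contributions do not depend on $\tau$. So on the branch $\tau$,
\[
\varepsilon\mathcal F_\omega=c_0(\varepsilon,\omega)+\varepsilon^2(1-b)\sum_{\{x,y\}:\ \tau(x)=\tau(y)}|H_0(x,y)|^2+O(\varepsilon^3),
\]
with $c_0$ independent of $\tau$.

If $\tau$ agrees across $D$ nearest-neighbor bonds, it disagrees across at most $2D$ pairs $\{x,x+2e_1\}$. The sum then exceeds its value at the two checkerboard patterns by at least $D-D/2$. For small $\varepsilon$, every minimizer therefore lies on a checkerboard branch.

\subsection{The limiting operator}
Let $\sigma=\tau(0)$. At a site $x$, write the two densities as $p+\varepsilon p_1+O(\varepsilon^2)$ and $q+\varepsilon q_1+O(\varepsilon^2)$. By \eqref{block},
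\[
p_1+q_1=p_1+q_1/b=-\lambda\omega(x).
\]
Hence $q_1=0$ and $p_1=-\lambda\omega(x)$. The potential of $H_\sigma$ is thus $gp+O(1/g)$ when $|x|$ is even, and $gq+O(1)$ when $|x|$ is odd.

Let $H'$ be the restriction of $H_0$ to the even sites of $\Lambda$. By the Schur complement formula, the resolvent of $H_\sigma-gp$ at non-real $\zeta$ converges to $(H'-\zeta)^{-1}\oplus0$. So $\varphi(H_\sigma-gp)\to\varphi(H')\oplus0$ for every $\varphi\in C_c(\R)$.

The sites $0,2e_1,\dots,4Me_1$ form a chain which $H'$ decouples from all other sites. On this chain the kernel of $H'$ is spanned by $(1,0,-1,0,\dots,\pm1)/\sqrt{M+1}$. Choose $0\le\varphi\le1$ with $\varphi(0)=1$ and $\varphi=0$ at the other eigenvalues of $H'$. Then $|\varphi(H')(0,4Me_1)|=1/(M+1)$. \qed

\section{One-dimensional aspects: proof of Theorem \ref{oned}}\label{s:oned}
\subsection{Comparison with independent potentials}
Take $g_1\le4$ small. Let $t=|g|/\lambda$ and $\tilde\rho=\rho_t/(1+m(t))$. Then $\tilde\rho\le\sup\rho<\infty$ and $\|\tilde\rho-\rho\|_1\le2m(t)$. Let $\tilde\PP$ be the law under which the variables $U(x)/\lambda$ are independent with density $\tilde\rho$. We claim that an event $\mathcal B$ depending only on the potential in $J\subset\Lambda$ satisfies
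\begin{equation}\label{compare}
\PP(\mathcal B)\le\big((1+a)(1+m(t))\big)^{|J|}\,\tilde\PP(\mathcal B).
\end{equation}
Fix $\omega$ outside $J$, and let $T$ be the map $\omega|_J\mapsto U(\omega)|_J/\lambda$. By Lemma \ref{eff}, $T$ has a $(1+a)$-Lipschitz inverse on its range. So it pushes Lebesgue measure forward to at most $(1+a)^{|J|}$ times Lebesgue measure. Since also $\rho(\omega(x))\le\rho_t((T\omega)(x))$, the claim follows.

\subsection{A stable bound for independent potentials}
We use two standard facts about the Anderson model.

The first is the a priori bound \cite{AM}, \cite[Chapter 8]{AW}. If the single-site density is at most $\sup\rho$, then the averages of $|G_J(x,y;E)|^{1/4}$ and $|G_J(x,y;E)|^{1/2}$ over $U(x)$ and $U(y)$ alone are at most some $C_0=C_0(\lambda,\sup\rho)\ge1$. Here $G_J=(H^J-E)^{-1}$.

The second is Furstenberg's theorem \cite{BL}. For the density $\rho$ and fixed $E$, the determinants $D_\ell=\det(H^{[1,\ell]}-E)$ satisfy $\|(D_\ell,D_{\ell-1})\|\to\infty$ almost surely.

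For a density $\varrho\le\sup\rho$ put $a_\ell(\varrho,E)=\E_\varrho|D_\ell|^{-1/4}$, with $a_0=1$. Cramer's rule gives $|G_{[1,\ell]}(1,\ell)|=1/|D_\ell|$. It also expresses $G_J(x,x)$ as the product of the determinants to the left and to the right of $x$, divided by the full determinant. Averaging over the middle site first, we get
\begin{equation}\label{submult}
a_{\ell+\ell'+1}\le C_0a_\ell a_{\ell'},\qquad\E_\varrho|G_J(x,x\pm L;E)|^{1/4}\le C_0a_L,
\end{equation}
the latter when $x\pm L$ is an endpoint of the interval $J$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{cont}
|a_\ell(\varrho,E)-a_\ell(\varrho',E)|\le\big(2C_0\,\ell\,\|\varrho-\varrho'\|_1\big)^{1/2}.
\end{equation}

Next, $D_{\ell+1}=XD_\ell-D_{\ell-1}$, where $X=2+U(\ell+1)-E$ is independent of $(D_\ell,D_{\ell-1})$. As $X$ has a bounded density, $\sup_\alpha\PP_\rho(|X\cos\alpha-\sin\alpha|<\varepsilon)\to0$ when $\varepsilon\to0$. Furstenberg's theorem therefore implies $|D_\ell|\to\infty$ in probability. Since $\E_\rho|D_\ell|^{-1/2}\le C_0$, we get $a_\ell(\rho,E)\to0$ as $\ell\to\infty$, for each $E$. Also $a_1(\rho,E)\to0$ as $|E|\to\infty$.

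A change of energy is a translation of the density, and translations are continuous in $L^1$. So by \eqref{cont} and compactness there are $\eta>0$ and $\ell_0$ with the following property: for all $E\in\R$ and all $\varrho\le\sup\rho$ with $\|\varrho-\rho\|_1\le\eta$, some $\ell\le\ell_0$ has $C_0a_\ell(\varrho,E)\le1/2$. Iterating \eqref{submult} gives $C,\gamma>0$ such that
\begin{equation}\label{aL}
a_L(\varrho,E)\le Ce^{-\gamma L}\qquad\text{for all such $\varrho$ and $E$, and all $L$.}
\end{equation}
Choose $g_1$ so that $2m(g_1/\lambda)\le\eta$ and $(1+g_1/4)(1+m(g_1/\lambda))\le e^{\gamma/16}$.

\subsection{Conclusion}
We may assume $|x-y|\ge3$. Let $L=\lfloor(|x-y|-1)/2\rfloor$ and $J_x=[x-L,x+L]\cap\Lambda$. Define $J_y$ likewise; the two intervals are disjoint. If $H\psi=E\psi$ and $E$ is not an eigenvalue of $H^{J_x}$, then
\begin{equation}\label{poisson}
\psi(x)=\sum_{\pm:\ x\pm(L+1)\in\Lambda}G_{J_x}(x,x\pm L;E)\,\psi(x\pm(L+1)).
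\end{equation}
Let $\mathcal E_x$ consist of the eigenvalues of $H^{J_x}$ and the energies at which one of the Green's functions in \eqref{poisson} has modulus at least $e^{-\gamma L}$. These functions are rational of degree at most $2L+1$ and vanish at infinity. So $\mathcal E_x$ is a union of at most $CL$ compact intervals. By \eqref{submult}, \eqref{aL} and Markov's inequality,
\[
\sup_{E\in\R}\tilde\PP(E\in\mathcal E_x)\le Ce^{-3\gamma L/4}.
\]

If $\mathcal E_x$ meets $\mathcal E_y$, then an endpoint of an interval of one set lies in the other. The two sets are independent under $\tilde\PP$. Hence $\tilde\PP(\mathcal E_x\cap\mathcal E_y\ne\emptyset)\le CLe^{-3\gamma L/4}$. By \eqref{compare} with $|J|\le4L+2$,
\[
\PP(\mathcal E_x\cap\mathcal E_y\ne\emptyset)\le CLe^{-\gamma L/2}.
\]
Outside this event, every eigenvector satisfies \eqref{poisson} at $x$ or at $y$ with coefficients of modulus at most $e^{-\gamma L}$. Summing over an orthonormal eigenbasis and using the Cauchy--Schwarz inequality gives $\sum_\psi|\psi(x)\psi(y)|\le4e^{-\gamma L}$. Since always $Q^\Lambda\le2$, the theorem follows. \qed

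\end{document}
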